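\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand\RR{\mathbb{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\cH{\mathcal{H}}
\newcommand\sA{\mathscr{A}}
\newcommand\sD{\mathscr{D}}
\newcommand\sK{\mathscr{K}}
\newcommand\sN{\mathscr{N}}
\newcommand\sQ{\mathscr{Q}}
\newcommand\sR{\mathscr{R}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\sHom{\operatorname{\mathscr{H}om}}
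\newcommand\Ind{\operatorname{Ind}}
\newcommand\cof{\operatorname{cof}}
\newcommand\supp{\operatorname{supp}}
\newcommand\id{\operatorname{id}}
\newcommand\ms{\operatorname{SS}}
\newcommand\msif{\operatorname{SS}^{\infty}}
\newcommand\wsh{\operatorname{\mathfrak{w}sh}}
\newcommand\mwsh{\operatorname{\mu\mathfrak{w}sh}}
\newcommand\msh{\operatorname{\mu sh}}
\newcommand\pre{\mathrm{pre}}
\newcommand\wrap{\mathfrak{W}^{+}}
\DeclareMathOperator*{\colim}{colim}

\title{\textbf{Wrapped sheaves with arbitrary stops}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every closed subset $\Lambda\subseteq S^*M$, Kuo's category of wrapped sheaves is equivalent to the category of compact objects among sheaves microsupported in $\Lambda$. This was known when $\Lambda$ is subanalytic and isotropic.

We then extend the equivalence to conic open subsets of $T^*M$ and recover Nadler's cosheaf of wrapped microlocal sheaves. Wrapped sheaves generate whenever the $(\dim M)$-dimensional Hausdorff measure of $\Lambda$ vanishes, and this exponent is optimal. For subanalytic $\Lambda$ of any dimension, we give a geometric condition which is necessary and sufficient for generation on all conic open sets.
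\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a real analytic manifold of dimension $n\geq 1$. A closed subset $\Lambda$ of the cosphere bundle $S^*M$, called a \emph{stop}, gives rise to two small categories of sheaves. The first is categorical. Following Nadler \cite{Nadler}, one takes the compact objects $\Sh_\Lambda(M)^c$ in the category of all sheaves microsupported in $\Lambda$. The second is geometric. Following Kuo \cite{Kuo}, one starts from constructible sheaves whose microsupport \emph{avoids} $\Lambda$ and inverts the continuation maps which the sheaf quantization of \cite{GKS} attaches to positive isotopies of $S^*M\setminus\Lambda$. The result is the category $\wsh_\Lambda(M)$ of \emph{wrapped sheaves}. Passing to the colimit over all wrappings defines a comparison functor
\[
\wrap_\Lambda:\wsh_\Lambda(M)\rightarrow\Sh_\Lambda(M).
\]

The main theorem of \cite{Kuo} is that this functor is an equivalence onto $\Sh_\Lambda(M)^c$ when $\Lambda$ is subanalytic and isotropic. It parallels the theorem of Ganatra, Pardon and Shende \cite{GPS3} on partially wrapped Fukaya categories. Both proofs embed $\Lambda$ in the conormal of a triangulation, so both need these hypotheses from the start. They are still assumed in later uses of the comparison, such as \cite{KL,GKLW,Liu}.

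For general closed $\Lambda$, the category $\Sh_\Lambda(M)$ is dualizable, and its projectors and Hochschild invariants have been studied in \cite{KSZ,Zhang,LZ}. Its compact objects are known in the extreme case $\Lambda=S^*M$, where they are the compactly supported local systems with perfect stalks \cite{Neeman2,Harr,Efimov}. We are not aware of an earlier description for general stops. Our main result is that the comparison theorem needs no hypothesis.

\begin{theorem}\label{main}
Let $\Lambda\subseteq S^*M$ be any closed subset. The comparison functor induces an equivalence
\[
\wrap_\Lambda:\wsh_\Lambda(M)\xrightarrow{\ \sim\ }\Sh_\Lambda(M)^c .
\]
Moreover, for each $C\in\Sh_\Lambda(M)^c$ there is a constructible sheaf $G$, with compact support and perfect stalks, such that $\msif(G)\cap\Lambda=\varnothing$ and $\wrap_\Lambda G\cong C\oplus C[1]$.
\end{theorem}

The proof is in Section \ref{sec:comparison}. It does not use the isotropic case.

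Since stops may now have interior, we can confine the wrapping to a conic open set $\Omega\subseteq T^*M$ by adding its complement to the stop. This leads to a precosheaf $\mwsh_\Lambda$ on $T^*M$ (Definition \ref{def:micro}). Recall that the sheaf of categories $\msh_\Lambda$ of microsheaves is the sheafification of
\[
\msh^\pre_\Lambda(\Omega)=\{F\mid \msif(F)\cap\Omega^\infty\subseteq\Lambda\}\,/\,\{F\mid \ms(F)\cap\Omega=\varnothing\},
\]
where $\Omega^\infty=(\Omega\setminus 0_M)/\RR_{>0}$. For $U\subseteq M$ open, $\msh^\pre_\Lambda(T^*U)=\Sh_\Lambda(U)$.

\begin{theorem}\label{micro}
For every closed $\Lambda\subseteq S^*M$ and every conic open $\Omega\subseteq T^*M$, wrapping induces an equivalence $\mwsh_\Lambda(\Omega)\cong\msh^\pre_\Lambda(\Omega)^c$. It identifies the corestriction functors with the left adjoints of the restriction functors.
\end{theorem}

The proof is in subsection \ref{sec:microdef}.

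What can fail for a large stop is that the compact objects generate. We say that $\Lambda$ \emph{has enough wrapped sheaves} if $\msh^\pre_\Lambda(\Omega)$ is compactly generated for every $\Omega$, so that it equals $\Ind\mwsh_\Lambda(\Omega)$. Let $\alpha$ be a contact form defining the standard coorientation on $S^*M$. We say that $\Lambda$ \emph{contains a moving Legendrian} if there is a smooth family $\ell_s:D\rightarrow S^*M$, $|s|<1$, of Legendrian embeddings of an open $(n-1)$-disk with $\ell_s(D)\subseteq\Lambda$ and $\alpha(\partial_s\ell_s)>0$. We write $\cH^n$ for the $n$-dimensional Hausdorff measure of any Riemannian metric on $S^*M$.

\begin{theorem}\label{generation}
Let $\Lambda\subseteq S^*M$ be closed.
\begin{enumerate}[label=(\roman*)]
\item If $\cH^n(\Lambda)=0$, then $\Lambda$ has enough wrapped sheaves.
\item If $\Lambda$ contains a moving Legendrian, then it does not.
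\item If $\Lambda$ is subanalytic, then it has enough wrapped sheaves if and only if it contains no moving Legendrian.
\end{enumerate}
\end{theorem}

The proof is in subsection \ref{sec:generation}. Legendrians have dimension $n-1$, so (i) allows stops of larger dimension and with no regularity at all. In subsection \ref{sec:cosheaf} we deduce two descent statements. The first extends \cite[Corollary 1.5]{Kuo}. The second gives a precise form to the extension to the cotangent bundle predicted in \cite[Conjecture 4.6]{Kuo}.

\begin{corollary}\label{cosheaf}
If $\Lambda$ has enough wrapped sheaves, for instance if $\cH^n(\Lambda)=0$, then $\Sh_\Lambda(M)=\Ind\wsh_\Lambda(M)$ and $\wsh_\Lambda$ is a cosheaf on $M$. For every $n$, both conclusions fail for some compact $n$-dimensional submanifold $\Lambda\subseteq S^*T^n$.
\end{corollary}

\begin{corollary}\label{nadler}
If $\Lambda$ is subanalytic and isotropic, then Nadler's cosheaf $\msh^w_\Lambda$ of wrapped microlocal sheaves is the cosheafification of $\mwsh_\Lambda$.
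\end{corollary}

The difficulty in Theorem \ref{main} is to produce constructible sheaves which avoid $\Lambda$ when no general position argument is available. We obtain them indirectly. To a constructible sheaf $G$ we attach the formal colimit of its small negative Reeb push-offs $G_\epsilon$. This extends to a functor from all sheaves to ind-constructible sheaves. After dividing by the constructible sheaves which avoid $\Lambda$ and wrap to zero, the functor takes $\Sh_\Lambda(M)^c$ to compact objects. An argument of Thomason then represents $C\oplus C[1]$ by a single constructible sheaf $G$, about whose microsupport nothing is known yet. In the quotient, however, $G$ is a retract of $G_\epsilon$ for all small $\epsilon$. A point of $\msif(G)\cap\Lambda$ would therefore be the start of a Reeb arc inside the isotropic set $\msif(G)$, which is impossible.

\section{Microlocal sheaf theory}

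We keep the conventions of \cite{Kuo}. Categories are $\infty$-categories, and sheaves take values in $\cV=\Ind\cV_0$ for a nonzero rigid symmetric monoidal stable category $\cV_0$, for example the perfect complexes over a commutative ring. Compact objects of $\cV$ are called perfect. All our subcategories are closed under tensoring with $\cV_0$. Hence compactness and orthogonality can be tested with either mapping spectra or the $\cV$-valued $\Hom$, and we use the latter. A subcategory is \emph{thick} if it is stable and closed under retracts. The results of \cite{KS} quoted below hold with these coefficients; see \cite{RS} and \cite[Section 2]{Kuo}.

\subsection{Microsupport}

We write $\ms(F)\subseteq T^*M$ for the microsupport, $\msif(F)\subseteq S^*M$ for its part at infinity, and $\Sh_\Lambda(M)$ for the category of sheaves with $\msif(F)\subseteq\Lambda$. We use the following facts.

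\begin{enumerate}[label=(S\arabic*)]
\item\label{S:test} A conic open set $\Omega\subseteq T^*M\setminus 0_M$ misses $\ms(F)$ if and only if $(\Gamma_{\{f\geq0\}}F)_x=0$ for every germ of analytic function $f$ with $f(x)=0$ and $df_x\in\Omega$ \cite[Proposition 5.1.1]{KS}. Sheaves microsupported in a given closed conic set are closed under limits and colimits.
\item\label{S:est} If $\ms(F)\cap-\ms(G)\subseteq 0_M$, then $\ms(F\otimes G)\subseteq\ms(F)+\ms(G)$. If $\ms(F)\cap\ms(G)\subseteq0_M$, then $\ms(\sHom(G,F))\subseteq\ms(F)-\ms(G)$ \cite[Proposition 5.4.14]{KS}.
\item\label{S:morse} If a sheaf $H$ on a manifold $O$ has compact support, and $f:O\rightarrow\RR$ is smooth with $df_x\notin\ms(H)$ for all $x$, then $\Gamma(O;H)=0$ \cite[Corollary 5.4.19]{KS}.
\item\label{S:inv} If $p\in\ms(F)$ and $\ms(F)$ is contained in a submanifold $Y$ near $p$, then $T_pY$ is coisotropic. This is a special case of the involutivity theorem \cite[Theorem 6.5.4]{KS}.
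\end{enumerate}

Let $\sR\subseteq\Sh(M)$ be the small thick subcategory of sheaves which are constructible for a subanalytic stratification and have compact support and perfect stalks. Constructibility is equivalent to $\msif$ being subanalytic and isotropic \cite[Theorem 8.4.2]{KS}. In particular, for $G\in\sR$, the set $\msif(G)$ is compact and is a finite union of locally closed submanifolds on which $\alpha$ vanishes. The category $\sR$ generates $\Sh(M)$ under colimits, since it contains the constant sheaves on small open balls. Put
\[
\sA_\Lambda=\{G\in\sR\mid\msif(G)\cap\Lambda=\varnothing\}.
\]

We will detect microsupport with a subanalytic version of the lenses of Guillermou and Viterbo \cite[Section 3]{GV}.

\begin{definition}
Let $\Omega\subseteq T^*M$ be conic and open. An \emph{$\Omega$-cell} is a relatively compact subset $\Sigma$ of an analytic chart $O$, with coordinates $(y,t)\in\RR^{n-1}\times\RR$, of one of two kinds:
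\begin{enumerate}
\item an open ball, where $T^*O\subseteq\Omega$;
\item a lens $\{0\leq t<r^2-|y|^2\}$, where $O\times\gamma\subseteq\Omega$ for some open convex cone $\gamma\subseteq(\RR^n)^*\setminus\{0\}$ containing $dt+2y\,dy$ for all $|y|\leq r$.
\end{enumerate}
\end{definition}

The image of an $\Omega$-cell under an affine map of the chart close to the identity is again an $\Omega$-cell, for the transformed coordinates.

\begin{lemma}\label{cells}
For each $\Omega$-cell $\Sigma$ we have $1_\Sigma\in\sR$ and $\ms(1_\Sigma)\subseteq\Omega\cup0_M$. A sheaf $F$ satisfies $\ms(F)\cap\Omega=\varnothing$ if and only if $\Hom(1_\Sigma,F)=0$ for all $\Omega$-cells $\Sigma$.
\end{lemma}

\begin{proof}
The first claim is clear for balls. For a lens, $1_\Sigma=1_{\{t\geq0\}}\otimes1_{\{t+|y|^2<r^2\}}$, so \ref{S:est} gives $\ms(1_\Sigma)\subseteq O\times(\gamma\cup\{0\})$.

Suppose $\ms(F)\cap\Omega=\varnothing$. If $\Sigma$ is a ball, then $F|_O=0$. If $\Sigma$ is a lens, we argue as in Tamarkin's separation theorem \cite{Tamarkin}. An equation $dt=\xi-\eta$ with $\xi\in\ms(F)$ and $\eta\in\ms(1_\Sigma)$ would put $\xi$ in $\gamma$. So $dt$ avoids the microsupport of $\sHom(1_\Sigma,F)$ by \ref{S:est}, and $\Hom(1_\Sigma,F)=0$ by \ref{S:morse}.

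Conversely, suppose all these $\Hom$'s vanish. The balls show that $F$ vanishes on $\Omega\cap0_M$. Let $f$ be analytic with $f(x)=0$ and $df_x\in\Omega\setminus 0_M$. Choose analytic coordinates centered at $x$ with $t=f$. For small $r$ the lenses $\Sigma_r$ are $\Omega$-cells, and they form a basis of open neighborhoods of $x$ in $\{f\geq0\}$. Thus $(\Gamma_{\{f\geq0\}}F)_x=\colim_{r\to0}\Hom(1_{\Sigma_r},F)=0$, and \ref{S:test} applies.
\end{proof}

\subsection{The category of wrapped sheaves}

By \cite{GKS}, a contact isotopy $\Phi=(\varphi_s)_{s\in[0,1]}$ of $S^*M$ induces an autoequivalence $F\mapsto F^\Phi$ of $\Sh(M)$ with $\msif(F^\Phi)=\varphi_1(\msif(F))$. Its inverse is induced by $\Phi^{-1}=(\varphi_s^{-1})$. When $\Phi$ is positive, meaning $\alpha(\partial_s\varphi_s)\geq0$, there is a continuation map $F\rightarrow F^\Phi$.

Let $\widetilde{\wsh}_\Lambda(M)\subseteq\Sh(M)$ be the thick subcategory generated by the sheaves $G^\Phi$, where $G\in\sA_\Lambda$ and $\Phi$ is compactly supported in $S^*M\setminus\Lambda$. Then $\wsh_\Lambda(M)$ is the idempotent completion of its quotient by the cofibers of the continuation maps of positive isotopies compactly supported in $S^*M\setminus\Lambda$ \cite[Definition 4.1]{Kuo}.\footnote{Perfectness of stalks is left implicit in that definition. It is used in \cite[Lemmas 4.12 and 5.2]{Kuo}.} We need the following results, all of which are proved in \cite{Kuo} without any assumption on the closed set $\Lambda$.

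\begin{enumerate}[label=(W\arabic*)]
\item\label{W:loc} Two isotopies which agree for all times on a neighborhood of $\msif(F)$ give the same sheaf $F^\Phi$ and, if they are positive, the same continuation map \cite[Proposition 3.33]{Kuo}.
\item\label{W:adj} The left adjoint $\wrap_\Lambda$ of the inclusion $\Sh_\Lambda(M)\subseteq\Sh(M)$ is given by $F\mapsto\colim_\Phi F^\Phi$. The colimit is over the filtered category of wrappings compactly supported in $S^*M\setminus\Lambda$ \cite[Theorem 1.2 and Proposition 3.28]{Kuo}. It inverts their continuation maps, and so induces the comparison functor.
\item\label{W:hom} The objects of $\sA_\Lambda$ generate $\wsh_\Lambda(M)$ as a thick subcategory. Morphisms between them in $\wsh_\Lambda(M)$ are given by $\Hom_w(G,F)=\colim_\Phi\Hom(G,F^\Phi)$, over the same index category \cite[Remark 4.2 and Proposition 4.4]{Kuo}.
\end{enumerate}

\begin{lemma}\label{cutoff}
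Let $G\in\sA_\Lambda$, and let $\Phi$ be a contact isotopy with $\varphi_s(\msif(G))\cap\Lambda=\varnothing$ for all $s$. Then $\Hom(G,F)\cong\Hom(G^\Phi,F)$ for $F\in\Sh_\Lambda(M)$. If $\Phi$ is positive, the map $G\rightarrow G^\Phi$ is invertible in $\wsh_\Lambda(M)$, and hence is inverted by $\wrap_\Lambda$.
\end{lemma}

\begin{proof}
Multiply the Hamiltonian by a nonnegative function which is compactly supported in $S^*M\setminus\Lambda$ and equals $1$ near the compact set $\bigcup_s\varphi_s(\msif(G))$. By \ref{W:loc}, this reduces us to the case where $\Phi$ is compactly supported in $S^*M\setminus\Lambda$. The second claim then holds by definition. The first holds because $\Hom(G,F)\cong\Hom(G^\Phi,F^\Phi)$ and $F^\Phi\cong F$ by \ref{W:loc}.
\end{proof}

\section{Push-offs of constructible sheaves}

\subsection{Continuation maps and filtered colimits}

Fix $G\in\sR$. Choose a complete Riemannian metric on $M$ which has positive injectivity radius and is analytic near $\supp(G)$. One obtains such a metric by modifying a metric of bounded geometry \cite{Greene} on a compact set. Let $d$ be the distance and $\varphi_s$ the unit speed cogeodesic flow, a Reeb flow on $S^*M$. Put $\Delta_\epsilon=\{d\leq\epsilon\}\subseteq M\times M$. For small $\epsilon\geq0$, the kernel quantizing $\varphi_{-\epsilon}$ is $1_{\Delta_\epsilon}$, and the continuation maps are the restrictions $1_{\Delta_\epsilon}\rightarrow1_{\Delta_\delta}$ for $\delta\leq\epsilon$; see \cite[Example 3.15]{Kuo} and \cite{PS}. We call
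\[
G_\epsilon=p_{2!}(1_{\Delta_\epsilon}\otimes p_1^*G)
\]
the \emph{negative push-offs} of $G$. They satisfy
\begin{equation}\label{eq:ss}
\msif(G_\epsilon)=\varphi_{-\epsilon}(\msif(G)).
\end{equation}
From now on $\epsilon>0$ is small depending on $G$, and limits and colimits over $\epsilon$ are taken as $\epsilon\to0$.

The function $d^2$ is analytic near the part of the diagonal over $\supp(G)$. So $1_{\Delta_\epsilon}\otimes p_1^*G$ is constructible with compact support, and $G_\epsilon\in\sR$ by \cite[Proposition 8.4.8]{KS}. On stalks one sees that $\colim_\epsilon1_{\Delta_\epsilon}=1_{\Delta_0}$, and therefore $\colim_\epsilon G_\epsilon=G$.

Although $G$ is rarely compact in $\Sh(M)$, its push-offs provide a substitute. In the language of \cite{Efimov}, the next proof shows that the maps $G_\epsilon\rightarrow G_\delta$ are compact morphisms. Compare also the perturbation trick in \cite[Proposition 3.18 and Remark 3.19]{Kuo}.

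\begin{proposition}\label{pushoff}
For $G\in\sR$ and any filtered diagram $(F_i)$ in $\Sh(M)$, the canonical map
\[
\lim_\epsilon\colim_i\Hom(G_\epsilon,F_i)\longrightarrow\lim_\epsilon\Hom(G_\epsilon,\colim_iF_i)=\Hom(G,\colim_iF_i)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Set $H(F)=\sHom(p_1^*G,p_2^!F)\in\Sh(M\times M)$. We first show that $H$ preserves colimits. For open sets $V,V'\subseteq M$, adjunction gives
\[
\Gamma(V\times V';H(F))=\Hom\big(\Gamma_c(V;G),\Gamma(V';F)\big).
\]
Let $x\in M$, and take a triangulation adapted to $G$ having $x$ as a vertex. The costalk $i_x^!G$ is perfect, and $i_x^!G\rightarrow\Gamma_c(V;G)$ is an isomorphism for each small open cone neighborhood $V$ of $x$. Hence $H(F)_{(x,x')}=(i_x^!G)^\vee\otimes F_{x'}$, naturally in $F$. This expression preserves colimits, and so does $H$.

By adjunction, $\Hom(G_\epsilon,F)=\Gamma_{\Delta_\epsilon}(M\times M;H(F))$. The support of $H(F)$ lies in $\supp(G)\times M$, which meets $\Delta_\epsilon$ in a compact set. For $\delta<\epsilon$, the map $\Hom(G_\delta,F)\rightarrow\Hom(G_\epsilon,F)$ therefore factors naturally as
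\[
\Gamma_{\Delta_\delta}(M\times M;H(F))\rightarrow\Gamma_c(\{d<\epsilon\};H(F))\rightarrow\Gamma_{\Delta_\epsilon}(M\times M;H(F)).
\]
Call the middle term $P_\epsilon(F)$. The functor $P_\epsilon$ preserves colimits. Along a sequence $\epsilon_k$ decreasing to $0$, the functors $\Hom(G_{\epsilon_k},-)$ and $P_{\epsilon_k}$ alternate in a single tower. Both limits in the statement can thus be computed along the $P_{\epsilon_k}$, where the map is an isomorphism term by term.
\end{proof}

\subsection{Ind-constructible sheaves}

Let $\rho:\Ind\sR\rightarrow\Sh(M)$ be the colimit-preserving extension of the inclusion of $\sR$. That $\rho$ has a left adjoint is familiar from the theory of ind-sheaves \cite{KSind}, and from its analogue for dualizable categories \cite{Efimov}. What we need is a formula for this adjoint in terms of the Reeb flow.

\begin{proposition}\label{beta}
The functor $\rho$ has a left adjoint $\beta$, and the unit $\id\rightarrow\rho\beta$ is an isomorphism. For $G\in\sR$, the object $\beta G$ is the colimit of the $G_\epsilon$ formed in $\Ind\sR$, and the counit $\beta G\rightarrow G$ is induced by the continuation maps.
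\end{proposition}

\begin{proof}
Let $\widehat G$ be this colimit, so that $\rho\widehat G=G$. Write $X\in\Ind\sR$ as a filtered colimit of objects $F_i\in\sR$. By Proposition \ref{pushoff}, the map induced by $\rho$,
\[
\Hom(\widehat G,X)=\lim_\epsilon\colim_i\Hom(G_\epsilon,F_i)\longrightarrow\Hom(G,\rho X),
\]
is an isomorphism. So $\beta$ is defined on $\sR$, with the stated unit and counit. The sheaves $F$ for which $\Hom(F,\rho(-))$ is corepresentable are closed under colimits, so $\beta$ is defined on all of $\Sh(M)$. The unit is invertible everywhere, because it is invertible on $\sR$ and $\rho\beta$ preserves colimits.
\end{proof}

\section{The comparison functor}\label{sec:comparison}

In this section $\Lambda\subseteq S^*M$ is an arbitrary closed set. If $G\in\sA_\Lambda$, then the compact set $\msif(G)$ stays away from $\Lambda$ under the Reeb flow for a short time. By \eqref{eq:ss} and Lemma \ref{cutoff}, for small $\epsilon$,
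\begin{equation}\label{eq:inv}
G_\epsilon\in\sA_\Lambda,\quad\text{and $G_\epsilon\rightarrow G$ is inverted in $\wsh_\Lambda(M)$ and by $\wrap_\Lambda$.}
\end{equation}

\subsection{Full faithfulness}

\begin{proposition}\label{ff}
The comparison functor is fully faithful and takes values in $\Sh_\Lambda(M)^c$.
\end{proposition}

\begin{proof}
By \ref{W:hom}, both claims can be checked on $\sA_\Lambda$. For $G,F\in\sA_\Lambda$, we apply \ref{W:adj}, Proposition \ref{pushoff} and \ref{W:hom} in turn:
\[
\Hom(\wrap_\Lambda G,\wrap_\Lambda F)=\Hom(G,\colim_\Phi F^\Phi)=\lim_\epsilon\colim_\Phi\Hom(G_\epsilon,F^\Phi)=\lim_\epsilon\Hom_w(G_\epsilon,F).
\]
Under this identification, the comparison map is the map $\Hom_w(G,F)\rightarrow\lim_\epsilon\Hom_w(G_\epsilon,F)$ induced by $G_\epsilon\rightarrow G$. It is an isomorphism by \eqref{eq:inv}.

Now let $(F_i)$ be a filtered diagram in $\Sh_\Lambda(M)$. By \eqref{eq:inv}, $\Hom(G,F_i)\rightarrow\Hom(G_\epsilon,F_i)$ is an isomorphism for all $i$. Proposition \ref{pushoff} then reads $\colim_i\Hom(G,F_i)\cong\Hom(G,\colim_iF_i)$. Since $\Hom(\wrap_\Lambda G,-)=\Hom(G,-)$ on $\Sh_\Lambda(M)$, the object $\wrap_\Lambda G$ is compact.
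\end{proof}

\subsection{Proof of the main theorem}

Consider the thick subcategory and the Verdier quotient
\[
\sK=\{E\in\sA_\Lambda\mid\wrap_\Lambda E=0\},\qquad\sQ=\sR/\sK .
\]
Objects of $\sQ$ are allowed to have microsupport meeting $\Lambda$. Let $\pi:\Ind\sR\rightarrow\Ind\sQ$ be the projection and $\pi^R$ its right adjoint. We get an adjoint pair
\[
b=\pi\beta:\Sh(M)\rightleftarrows\Ind\sQ:\rho\pi^R=r .
\]

\begin{lemma}\label{br}
The functor $r$ preserves colimits and takes values in $\Sh_\Lambda(M)$, and $r\pi\cong\wrap_\Lambda\rho$. The functor $b$ sends $\Sh_\Lambda(M)^c$ to compact objects.
\end{lemma}

\begin{proof}
Both $\rho$ and $\pi^R$ preserve colimits, the latter by Lemma \ref{quot}(ii).

Let $E\in\sK$. By \eqref{eq:inv} its small push-offs lie in $\sK$, so $bE=\colim_\epsilon\pi E_\epsilon=0$. Thus $\Hom(E,rX)=0$ for all $X\in\Ind\sQ$. Let $\Omega\subseteq T^*M\setminus0_M$ be the cone over $S^*M\setminus\Lambda$. By Lemma \ref{cells}, the sheaf $1_\Sigma$ lies in $\sK$ for every $\Omega$-cell $\Sigma$. The same lemma now gives $rX\in\Sh_\Lambda(M)$.

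For $Y\in\Ind\sR$, the fiber of $Y\rightarrow\pi^R\pi Y$ lies in $\Ind\sK$ by Lemma \ref{quot}(ii), so it is killed by $\wrap_\Lambda\rho$. Therefore $\wrap_\Lambda\rho Y\cong\wrap_\Lambda r\pi Y\cong r\pi Y$.

Finally, if $C\in\Sh_\Lambda(M)^c$, then $\Hom(bC,-)=\Hom(C,r(-))$ preserves filtered colimits by the first assertion.
\end{proof}

The next lemma is the geometric step.

\begin{lemma}\label{avoid}
Let $G\in\sR$, and let $e:bG\rightarrow\pi G$ be the image under $\pi$ of the counit $\beta G\rightarrow G$. If $e$ has a section, then $\msif(G)\cap\Lambda=\varnothing$.
\end{lemma}

\begin{proof}
The object $\pi G$ is compact and $bG=\colim_\epsilon\pi G_\epsilon$, so the section factors through some $\pi G_{\epsilon_0}$. The map $G_{\epsilon_0}\rightarrow G$ factors through $G_\epsilon$ whenever $0<\epsilon\leq\epsilon_0$. Hence, in $\sQ$, the object $G$ is a retract of $G_\epsilon$ for every such $\epsilon$.

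Suppose $p\in\msif(G)\cap\Lambda$. The subcategory $\sA_{\{p\}}=\{E\in\sR\mid p\notin\msif(E)\}$ is thick and contains $\sK$, so the projection $\sR\rightarrow\sR/\sA_{\{p\}}$ factors through $\sQ$. The image of $G$ under this projection is nonzero by Lemma \ref{quot}(i). Hence the image of $G_\epsilon$ is nonzero, which means that $p\in\msif(G_\epsilon)$. By \eqref{eq:ss},
\[
\varphi_\epsilon(p)\in\msif(G)\quad\text{for all }0<\epsilon\leq\epsilon_0 .
\]
Now $\msif(G)$ is a finite union of locally closed isotropic submanifolds. Their preimages in $(0,\epsilon_0]$ are finitely many locally closed sets covering this interval, so one of them contains a subinterval. A piece of the Reeb orbit of $p$ is then tangent to $\ker\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C\in\Sh_\Lambda(M)^c$ and put $C'=C\oplus C[1]$. The object $bC$ is compact by Lemma \ref{br}. Lemma \ref{quot}(iii) therefore provides $G\in\sR$ and an isomorphism $u:bC'\rightarrow\pi G$. Applying $r$ and using Lemma \ref{br}, we find
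\[
\wrap_\Lambda G\cong r\pi G\cong r\pi\beta C'\cong\wrap_\Lambda\rho\beta C'\cong C'.
\]
The counit $\beta G\rightarrow G$ is inverted by $\rho$. Since $r\pi\cong\wrap_\Lambda\rho$, the map $e:bG\rightarrow\pi G$ is inverted by $r$. By the adjunction $b\dashv r$, composition with $e$ is an isomorphism
\[
\Hom(bC',bG)\xrightarrow{\ \sim\ }\Hom(bC',\pi G).
\]
So $u=ev$ for some $v$, and $vu^{-1}$ is a section of $e$. By Lemma \ref{avoid}, $G\in\sA_\Lambda$. This proves the second assertion of the theorem.

By Proposition \ref{ff}, the comparison functor is fully faithful with values in $\Sh_\Lambda(M)^c$. Its source is idempotent complete, so its essential image is closed under retracts. The image contains $C'$, and hence contains $C$.
\end{proof}

\begin{example}
For $\Lambda=S^*M$ there are no wrappings, and $\wsh_\Lambda(M)=\sA_\Lambda$ consists of the compactly supported local systems with perfect stalks. We recover, for manifolds, the description of $\Sh(M)^c$ recalled in the introduction.
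\end{example}

\section{Wrapped sheaves on the cotangent bundle}

\subsection{Definition}\label{sec:microdef}

For a conic open set $\Omega\subseteq T^*M$, we write
\[
U=\Omega\cap0_M\subseteq M,\qquad Z=S^*M\setminus\Omega^\infty,\qquad\sN=\{F\mid\ms(F)\cap\Omega=\varnothing\}.
\]
Then $T^*U\subseteq\Omega$, $\sN=\{F\in\Sh_Z(M)\mid F|_U=0\}$, and $\msh^\pre_\Lambda(\Omega)=\Sh_{\Lambda\cup Z}(M)/\sN$. Let $\sR(U)\subseteq\sA_Z$ consist of the objects of $\sR$ supported in $U$. Shrinking the stop gives a functor $\wsh_{\Lambda\cup Z}(M)\rightarrow\wsh_Z(M)$.

\begin{definition}\label{def:micro}
Let $\mwsh_\Lambda(\Omega)$ be the full subcategory of $\wsh_{\Lambda\cup Z}(M)$ of objects whose image in $\wsh_Z(M)$ lies in the thick subcategory generated by $\sR(U)$.
\end{definition}

In words, we wrap inside $\Omega^\infty\setminus\Lambda$, and keep the objects which can be built from sheaves on $U$ once wrappings may cross $\Lambda$. Enlarging $\Omega$ shrinks $Z$ and enlarges $U$, so $\mwsh_\Lambda$ is a precosheaf on the conic open subsets of $T^*M$.

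\begin{proof}[Proof of Theorem \ref{micro}]
The subcategory $\sN$ is closed under limits and colimits. So the quotient functor $q:\Sh_{\Lambda\cup Z}(M)\rightarrow\msh^\pre_\Lambda(\Omega)$ preserves limits and colimits, and has a fully faithful left adjoint with image
\[
\sD_\Omega=\Sh_{\Lambda\cup Z}(M)\cap{}^\perp\sN .
\]
This left adjoint preserves and reflects compactness. Thus $q$ identifies $\msh^\pre_\Lambda(\Omega)^c$ with $\Sh_{\Lambda\cup Z}(M)^c\cap{}^\perp\sN$.

Let $C\in\Sh_{\Lambda\cup Z}(M)^c$. As $\sN\subseteq\Sh_Z(M)$, we have $C\in{}^\perp\sN$ if and only if the compact object $\wrap_ZC$ of $\Sh_Z(M)$ lies in ${}^\perp\sN$. Inside $\Sh_Z(M)$, the subcategory $\sN$ is the right orthogonal of the compact objects $\wrap_ZE$ with $E\in\sR(U)$. By Lemma \ref{quot}(iv), the condition on $C$ says that $\wrap_ZC$ is in the thick subcategory which they generate. Under Theorem \ref{main} for the stops $\Lambda\cup Z$ and $Z$, this is the condition of Definition \ref{def:micro}.

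Finally, let $\Omega\subseteq\Omega'$. Corestriction corresponds to the functor $\wrap_{\Lambda\cup Z'}$, which maps $\sD_\Omega$ into $\sD_{\Omega'}$. For $C\in\sD_\Omega$ and $F\in\Sh_{\Lambda\cup Z'}(M)$,
\[
\Hom(q'\wrap_{\Lambda\cup Z'}C,q'F)=\Hom(\wrap_{\Lambda\cup Z'}C,F)=\Hom(C,F)=\Hom(qC,qF).
\]
So it is left adjoint to the restriction functor $q'F\mapsto qF$.
\end{proof}

In particular, $\mwsh_\Lambda(T^*U)\cong\Sh_\Lambda(U)^c\cong\wsh_\Lambda(U)$, so $\mwsh_\Lambda$ extends Kuo's precosheaf.

\subsection{Generation}\label{sec:generation}

By the preceding proof, $\msh^\pre_\Lambda(\Omega)$ is compactly generated if and only if
\begin{equation}\label{eq:gen}
\text{every $F\in\Sh_{\Lambda\cup Z}(M)$ with $\Hom(C,F)=0$ for all $C\in\sD_\Omega^c$ lies in $\sN$.}
\end{equation}
The first part of Theorem \ref{generation} rests on a general position argument, in the spirit of the one used for mostly Legendrian stops in \cite{GPS2}.

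\begin{proof}[Proof of Theorem \ref{generation}(i)]
Let $F\in\Sh_{\Lambda\cup Z}(M)$ be right orthogonal to $\sD_\Omega^c$. Call an $\Omega$-cell $\Sigma$ \emph{good} if $\msif(1_\Sigma)\cap\Lambda=\varnothing$. For a good cell, $\wrap_{\Lambda\cup Z}1_\Sigma$ lies in $\sD_\Omega^c$ by Lemma \ref{cells} and Proposition \ref{ff}, so $\Hom(1_\Sigma,F)=0$. By Lemma \ref{cells}, it suffices to show that for every $\Omega$-cell $\Sigma$, the sheaf $1_\Sigma$ is a colimit of constant sheaves on good cells.

View the chart $O$ of $\Sigma$ as a subset of $\RR^n$. Let $A$ be the affine group of $\RR^n$, and let $N=\dim A$. We claim that $g(\msif(1_\Sigma))$ misses $\Lambda\cap S^*O$ for almost every $g\in A$. The set $\msif(1_\Sigma)$ is a finite union of submanifolds $S$ of dimension at most $n-1$. The orbits of $A$ in $S^*\RR^n$ are open, so the action map $A\times S\rightarrow S^*\RR^n$ is a submersion. Its fibers have dimension at most $N+(n-1)-(2n-1)=N-n$. The preimage of $\Lambda\cap S^*O$ is thus locally the product of an $\cH^n$-null set with a cube of dimension $k\leq N-n$. The product of a set of diameter $\delta$ with such a cube is covered by $O(\delta^{-k})$ sets of diameter $O(\delta)$, so the preimage is $\cH^N$-null. Its projection to $A$ has measure zero, which proves the claim.

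Write $\Sigma=V\setminus W$ with $W\subseteq V$ bounded convex open subsets of $\RR^n$. For a ball, take $W=\varnothing$. For a lens, take $V=\{-1<t<r^2-|y|^2\}$ and $W=V\cap\{t<0\}$. Fix a point of $W$, or of $V$ if $W$ is empty, and let $h_j$ be the homothety about this point with ratio $1-2^{-j}$. The conditions
\[
\overline{h_{2k-1}X}\subseteq gX,\qquad\overline{gX}\subseteq h_{2k+1}X\qquad\text{for }X=V,W
\]
hold for all $g$ in a neighborhood of $h_{2k}$ in $A$. Choose $g_k$ satisfying them, outside the null set above, with $g_k\rightarrow\id$. The open sets $g_kV$ and $g_kW$ increase to $V$ and $W$. Therefore
\[
1_\Sigma=\cof(1_W\rightarrow1_V)=\colim_k\cof(1_{g_kW}\rightarrow1_{g_kV})=\colim_k1_{g_k\Sigma}
\]
on $\RR^n$. For large $k$, the set $g_k\Sigma$ is a good $\Omega$-cell in $O$. Restricting to $O$ and extending by zero to $M$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}(ii)]
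Let $\ell_s:D\rightarrow\Lambda$ be a moving Legendrian, and put $p=\ell_0(0)$. There is a sheaf $F$ such that $\msif(F)$ coincides with $\ell_0(D)$ near $p$. Indeed, a compactly supported contact isotopy makes $\ell_0(D)$ project immersively to $M$ near $p$. It is then locally the outward conormal of an open set $B$ with smooth boundary, and we transport $1_B$ back along the isotopy.

By Legendrian isotopy extension, there is a compactly supported contact isotopy $\psi_s$ with $\psi_s\circ\ell_0=\ell_s$ on a smaller disk $D'\ni0$, for small $s$. Choose a neighborhood $\mathcal U$ of $p$ with $\msif(F)\cap\mathcal U\subseteq\ell_0(D')$. The curve $\psi_s^{-1}(p)$ is transverse to the contact distribution at $s=0$. So there is $\delta>0$ such that it stays in $\mathcal U$ for $0\leq s\leq\delta$ and $\psi_\delta^{-1}(p)\notin\msif(F)$. Let $\Omega\subseteq T^*M\setminus0_M$ be the cone over an open neighborhood $\Omega^\infty$ of $p$ so small that
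\[
\psi_s^{-1}(\Omega^\infty)\subseteq\mathcal U\ \text{ for }0\leq s\leq\delta,\qquad\psi_\delta^{-1}(\Omega^\infty)\cap\msif(F)=\varnothing .
\]
Write $\Psi=(\psi_s)_{0\leq s\leq\delta}$. The first condition gives $\psi_s(\msif(F))\subseteq\ell_s(D')\cup Z\subseteq\Lambda\cup Z$. The second gives $F^\Psi\in\sN$.

Let $C\in\sD_\Omega^c$. By Theorem \ref{main}, $C\oplus C[1]\cong\wrap_{\Lambda\cup Z}G$ for some $G\in\sA_{\Lambda\cup Z}$. The sets $\psi_s^{-1}(\msif(G))$ all miss $\msif(F)$. Lemma \ref{cutoff}, applied with the stop $\msif(F)$, gives
\begin{align*}
\Hom(C\oplus C[1],F)=\Hom(G,F)&\cong\Hom(G^{\Psi^{-1}},F)\\
&=\Hom(G,F^\Psi)=\Hom(C\oplus C[1],F^\Psi)=0 .
\end{align*}
But $F\notin\sN$, since $p\in\msif(F)$. So \eqref{eq:gen} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}(iii)]
One direction is (ii). Suppose that $\Lambda$ is subanalytic and contains no moving Legendrian. We use induction on $m=\dim\Lambda$. The case $m<n$ follows from (i), so let $m\geq n$.

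Let $X$ be the union of the $m$-dimensional strata of a subanalytic stratification of $\Lambda$. It is open in $\Lambda$. Let $X'\subseteq X$ be the set of points at which the cone over $X$ has coisotropic tangent space. It is closed in $X$, and it is subanalytic because the Gauss map of $X$ is.

We claim that $X'$ has empty interior in $X$. Otherwise the cone over $\Lambda$ contains a conic coisotropic submanifold $Y$ of dimension $m+1>n$. The Liouville form does not vanish identically on $Y$, since $Y$ is too large to be isotropic. Near a point where its restriction is nonzero, the normal form for regular involutive submanifolds applies; see \cite[Appendix A.2]{KS} or \cite[Section 21.2]{Hormander}. It gives homogeneous symplectic coordinates in which the point is $(0;dx_n)$ and $Y=\{\xi_1=\dots=\xi_k=0\}$ with $k<n$. The conic Lagrangians $\{x_n=s,\ \xi_1=\dots=\xi_{n-1}=0\}$ then define a moving Legendrian in $\Lambda$, contrary to assumption.

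Hence $\Lambda'=(\Lambda\setminus X)\cup X'$ is a closed subanalytic set of dimension less than $m$, and it contains no moving Legendrian. If $\msif(F)\cap\Omega^\infty\subseteq\Lambda$, then \ref{S:inv} shows that $\msif(F)\cap\Omega^\infty\cap X\subseteq X'$. So $\msh^\pre_\Lambda=\msh^\pre_{\Lambda'}$, and the induction hypothesis applies.
\end{proof}

\begin{remark}
For a stop which is not subanalytic, has $\cH^n(\Lambda)>0$, and contains no moving Legendrian, Theorem \ref{micro} still identifies the compact objects. Theorem \ref{generation} does not decide whether they generate.
\end{remark}

\subsection{The cosheaf property}\label{sec:cosheaf}

Let $\mathfrak P$ be the category of compactly generated stable categories and functors preserving both limits and colimits. Limits in $\mathfrak P$ are computed on underlying categories. Passing to left adjoints and compact objects identifies $\mathfrak P^{op}$ with the category of small idempotent complete stable categories; see \cite[Section 2.1]{Kuo}. In this way sheaves valued in $\mathfrak P$ correspond to cosheaves of small categories.

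\begin{proof}[Proof of Corollary \ref{cosheaf}]
If $\Lambda$ has enough wrapped sheaves, the sheaf of categories $U\mapsto\Sh_\Lambda(U)$ takes values in $\mathfrak P$. So $U\mapsto\Sh_\Lambda(U)^c$ is a cosheaf. Its corestriction along $j:U\hookrightarrow U'$ is $\wrap_\Lambda j_!$, and Theorem \ref{main} identifies it with $\wsh_\Lambda$.

For the counterexample, let $M=T^{n-1}\times S^1$, let $\theta$ be the coordinate on $S^1$, and let $\Lambda$ be the graph of $[d\theta]$. Put $O=T^{n-1}\times I$ for a proper open arc $I$. Let $G\in\sA_\Lambda$ and $F\in\Sh_\Lambda(O)$. An equation $-d\theta=a\,d\theta-\eta$ with $a\geq0$ forces $\eta=(1+a)d\theta\notin\ms(G)$. So $-d\theta$ avoids the microsupport of $\sHom(G|_O,F)$ by \ref{S:est}. By \ref{S:morse}, $\Hom(G|_O,F)=0$ as soon as one of $F$ and $G$ has compact support in $O$.

Take first $F=1_{T^{n-1}\times[\theta_0,\theta_1)}$ with $[\theta_0,\theta_1]\subseteq I$. It is a nonzero object of $\Sh_\Lambda(M)$, and by Theorem \ref{main} it is right orthogonal to all compact objects. So $\Sh_\Lambda(M)$ is not compactly generated. Taking instead $G$ supported in $O$ and $F$ arbitrary, Theorem \ref{main} gives $\wsh_\Lambda(O)=0$. Two such open sets cover $M$, so the cosheaf property would force $\wsh_\Lambda(M)=0$. But $1_M$ is a nonzero object of this category.
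\end{proof}

\begin{proof}[Proof of Corollary \ref{nadler}]
We use the following facts about a subanalytic isotropic $\Lambda$, from \cite[Section 3]{Nadler} and \cite[Section 2.3]{KL}. The sheaf $\msh_\Lambda$ takes values in $\mathfrak P$, the sheafification morphism $a:\msh^\pre_\Lambda\rightarrow\msh_\Lambda$ preserves limits and colimits, and $\msh^w_\Lambda$ is the cosheaf corresponding to $\msh_\Lambda$.

By Theorems \ref{micro} and \ref{generation}(i), the precosheaf $\mwsh_\Lambda$ corresponds to the $\mathfrak P$-valued presheaf $\msh^\pre_\Lambda$. It remains to see that $a$ is also a sheafification in $\mathfrak P$. This is noted in \cite{KL}, and we include an argument. Let $f$ be a morphism of sheaves of stable categories from $\msh_\Lambda$ to a $\mathfrak P$-valued sheaf, such that $fa$ preserves sums and products. We must show that $f$ preserves the sum and the product of any family in $\msh_\Lambda(\Omega)$. This can be checked near each point $p\in\Omega$.

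Let $\Omega_k\subseteq\Omega$ be a countable basis of conic neighborhoods of $p$. For some $k$, every object of $\msh_\Lambda(\Omega)$ restricts on $\Omega_k$ to a retract of an object in the image of $a$. Otherwise, choose a counterexample $F_k$ for each $k$; the object $\bigoplus_kF_k$ lies in the image of $a$ on some $\Omega_l$, which contradicts the choice of $F_l$. On this $\Omega_k$, our family is a retract of a family in the image of $a$. The sum and product of the latter are preserved by $f$, because they are preserved by $a$ and by $fa$. The same then holds for the retract.
\end{proof}

\appendix
\section{Compact objects and quotients}

We record the form of the Thomason--Neeman localization theorem \cite{Neeman1} used above.

\begin{lemma}\label{quot}
Let $\sR$ be a small stable category, $\sK$ a thick subcategory, and $\pi:\sR\rightarrow\sQ=\sR/\sK$ the Verdier quotient.
\begin{enumerate}[label=(\roman*)]
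\item The functor $\pi$ is essentially surjective with kernel $\sK$.
\item The induced functor $\pi:\Ind\sR\rightarrow\Ind\sQ$ has a colimit-preserving right adjoint $\pi^R$, and the fiber of the unit $\id\rightarrow\pi^R\pi$ takes values in $\Ind\sK$.
\item If $P\in\Ind\sQ$ is compact, then $P\oplus P[1]\cong\pi G$ for some $G\in\sR$.
\item Let $S$ be a set of compact objects in a presentable stable category. A compact object lies in ${}^\perp(S^\perp)$ if and only if it lies in the thick subcategory generated by $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), (ii) and (iv), see \cite{Neeman1} and \cite[Appendix A.2]{Kuo}. For (iii), write $P\oplus P'\cong\pi G'$ with $G'\in\sR$. The cofiber of the endomorphism $0\oplus\id_{P'}$ is $P\oplus P[1]$. It lies in the full stable subcategory $\sQ\subseteq\Ind\sQ$, so (i) applies.
\end{proof}

\end{document}
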